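\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\frakI}{\mathfrak I}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the characterization of frame orbits]{A Short Proof of the Characterization of Frame Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Hasannasab, and Philipp classified the frames $(T^nf_0)_{n\in I}$ with a bounded operator $T$ up to similarity: by an inner function or zero if $I=\N$, and by a Borel subset of the unit circle if $I=\Z$. We give a short, self-contained proof of their theorem, including the uniqueness statements and the description of the Riesz bases. Both cases are read off from a one-step recursion for the analysis operator. No invariant subspace theorem and no result on contractions is quoted. Beyond basic Hilbert space theory, the proof uses only that an integrable function is determined by its Fourier coefficients.
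\end{abstract}

\subjclass[2010]{42C15, 47A15, 30J05}
\keywords{Frames, operator orbits, analysis operator, inner functions}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Dynamical sampling \cite{acmt} leads to the question of when the iterates $T^nf_0$ of a single vector form a frame for a Hilbert space $\calH$; see \cite{ackm} for a survey. For a general bounded operator $T$, the answer was found by Christensen, Hasannasab, and Philipp \cite{chp}, both for orbits indexed by $\N$ and for orbits indexed by $\Z$.

Our aim is to prove their theorem from first principles in as few steps as possible. The proof in \cite{chp} applies the invariant subspace theorems of Beurling \cite{b} and Wiener to the kernel of the synthesis operator. It also draws on a dimension theorem from \cite{rr} and, for uniqueness, on the minimal functions of $C_0$-contractions \cite{nfbk}. The passage from a frame orbit to a compressed shift has since been extended to several generators \cite{cms}, to discrete semigroups \cite{bhkll}, and to $C_0$-semigroups \cite{bgp}; see also \cite{gkm} for an approach through dilations. The shortest versions of this passage known to us are \cite[Theorem 2.1]{cms} and the one in \cite[Section 2]{bhkll}. Both end with an unspecified co-invariant subspace, which remains to be identified by Beurling's theorem. Here the identification is part of the proof.

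The ideas we use have classical sources. Embedding $\calH$ into a function space by means of the iterates of $T^*$ goes back to Rota \cite{r}. The principle that the range of the analysis operator determines a frame up to equivalence can be found in \cite{hanl} and is applied to orbits in \cite{bhkll}. Lemma \ref{l:range} is a version of it. The function $h$ in Section \ref{s:N} is the wandering vector of Helson and Lowdenslager \cite{hl} and Halmos \cite{ha}, and splitting the constant function, as in Section \ref{s:Z}, is Srinivasan's device \cite{s}. Our contribution is an arrangement of these ideas in which the auxiliary results, and also some steps in the usual proofs of the invariant subspace theorems, are no longer needed.

The remainder of the Introduction fixes the notation and states the theorem. Section \ref{s:both} contains the part of the proof that is common to both index sets, and Sections \ref{s:N} and \ref{s:Z} complete it for $\N$ and $\Z$, respectively. Section \ref{s:inv} records two by-products. An appendix compares the argument with the usual proofs of the theorems of Beurling and Wiener.

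\subsection{Definitions and notation}
We follow the notation of \cite{chp}, whose results are cited with the numbering of the arXiv version. Thus $\N=\{0,1,2,\ldots\}$, and the Hilbert space $\calH$ is complex, separable, and of infinite dimension. The symbols $L(\cdot)$ and $GL(\cdot)$ stand for bounded and for boundedly invertible operators. Similarity of pairs, $(T_1,f_1)\cong(T_2,f_2)$, means that $VT_1=T_2V$ and $Vf_1=f_2$ for a boundedly invertible $V$ between the underlying spaces. A sequence $(f_n)_{n\in I}$ is a {\em frame} for $\calH$ if $\sum_{n\in I}|\ip{f}{f_n}|^2$ lies between two fixed positive multiples of $\|f\|^2$ for all $f\in\calH$. A {\em Riesz basis} is the image of an orthonormal basis under a boundedly invertible operator.

The unit circle $\T$ carries the normalized arc length measure. For $I\in\{\N,\Z\}$, let $L^2_I$ be the closed span of $(z^n)_{n\in I}$ in $L^2=L^2(\T)$, and put $L^2_+:=L^2_\N$. For a closed subspace $K\subset L^2_I$ with orthogonal projection $P_K$ we set
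$$
K^\perp:=L^2_I\ominus K,\qquad A_Kk:=P_K(zk)\quad(k\in K),\qquad \phi_K:=P_K1.
$$

Two kinds of subspaces will occur. A function $h\in L^2_+$ is {\em inner} if $|h|=1$ a.e., and $\frakI^*$ is the set of inner functions other than the finite Blaschke products (among which we count the unimodular constants). If $h$ is inner or zero, then multiplication by $h$ is isometric or zero, so $hL^2_+$ is the closed span of $(z^nh)_{n\in\N}$ in $L^2_+$. For
$$
K=\calH_h:=L^2_+\ominus hL^2_+
$$
the pair $(A_K,\phi_K)$ is written $(A_h,\phi_h)$. For a Borel set $\sigma\subset\T$, let $L^2(\sigma)\subset L^2$ consist of the functions vanishing a.e.\ off $\sigma$. For $K=L^2(\sigma)$, the pair $(A_K,\phi_K)$ is $(M_\sigma,1_\sigma)$, where $M_\sigma$ is multiplication by $z$ and $1_\sigma$ is the indicator function of $\sigma$. Both kinds of subspaces satisfy $zK^\perp\subset K^\perp$.

\subsection{An overview of the result and its proof}
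The following is \cite[Theorem 1.1]{chp}, together with the additional assertions of \cite[Theorems 3.4 and 4.8]{chp}. Its two parts are proved as Theorems \ref{t:N} and \ref{t:Z}.

\begin{thm}[\cite{chp}]\label{t:main}
Fix a vector $f_0\in\calH$.
\begin{itemize}
\item[(a)] For $T\in L(\calH)$, the orbit $(T^nf_0)_{n\in\N}$ is a frame for $\calH$ if and only if $(T,f_0)\cong(A_h,\phi_h)$ with some $h\in\frakI^*\cup\{0\}$.
\item[(b)] For $T\in GL(\calH)$, the orbit $(T^nf_0)_{n\in\Z}$ is a frame for $\calH$ if and only if $(T,f_0)\cong(M_\sigma,1_\sigma)$ with some Borel set $\sigma\subset\T$ of positive measure.
\end{itemize}
The function $h$ is unique up to a unimodular constant, and $\sigma$ is unique up to a null set. The Riesz bases correspond exactly to $h=0$ and to $\sigma=\T$.
\end{thm}

Let $K\subset L^2_I$ be the range of the analysis operator of a frame orbit. A shift of the summation index gives
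$$
K\subset\C\oplus zK\quad\text{if }I=\N,\qquad\qquad K=zK\quad\text{if }I=\Z.
$$
In the first case, $h$ is any unit vector of $\C\oplus zK$ orthogonal to $K$, or zero if there is none. In the second case, $\sigma$ is the set where $P_K1$ does not vanish. One lemma turns the resulting description of $K$ into the similarity and also gives the converse, for both index sets. Uniqueness and the Riesz basis criterion are then read off from $K$. In particular, we need no $H^\infty$-calculus, no minimal functions, and no counterparts of \cite[Proposition 4.3 and Lemma 4.7]{chp}.

\section{Frame orbits and their analysis operators}\label{s:both}
Let $I\in\{\N,\Z\}$, $f_0\in\calH$, and $T\in L(\calH)$, with $T$ invertible if $I=\Z$. When $(T^nf_0)_{n\in I}$ is a frame, we write its analysis operator as
$$
C:\calH\to L^2_I,\qquad Cf=\sum_{n\in I}\ip{f}{T^nf_0}z^n.
$$
The frame inequalities say that $C$ is an isomorphism onto a closed subspace. Since $C^*z^n=T^nf_0$, the frame is a Riesz basis exactly when $C^*$ is bijective, that is, when $\ran C=L^2_I$. Comparing coefficients, we obtain the recursion
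\begin{equation}\label{e:rec}
Cf=\begin{cases}\ip{f}{f_0}+z\,CT^*f&\text{if }I=\N,\\ z\,CT^*f&\text{if }I=\Z.\end{cases}
\end{equation}

\begin{lem}\label{l:range}
Let $K\subset L^2_I$ be a closed subspace with $zK^\perp\subset K^\perp$. Then $(T,f_0)\cong(A_K,\phi_K)$ if and only if $(T^nf_0)_{n\in I}$ is a frame for $\calH$ with $\ran C=K$.
\end{lem}
\begin{proof}
The vectors $P_Kz^n$, $n\in I$, are complete in $K$, and $A_KP_Kz^n=P_Kz^{n+1}$ because $z(z^n-P_Kz^n)\in K^\perp$. Hence $V\in GL(K,\calH)$ satisfies $VA_K=TV$ and $V\phi_K=f_0$ if and only if the vectors $v_n:=VP_Kz^n$ satisfy $v_{n+1}=Tv_n$ and $v_0=f_0$. This means $v_n=T^nf_0$ for all $n\in I$, or equivalently
\begin{equation}\label{e:V}
\ip{V^*f}{z^n}=\ip{f}{T^nf_0},\qquad f\in\calH,\ n\in I.
\end{equation}
If such a $V$ exists, then $\sum_{n\in I}|\ip{f}{T^nf_0}|^2=\|V^*f\|^2$, so the orbit is a frame and $C=V^*$ has range $K$. Conversely, if the orbit is a frame with $\ran C=K$, then the adjoint $V$ of $C\in GL(\calH,K)$ satisfies \eqref{e:V}.
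\end{proof}

\section{\texorpdfstring{Orbits of the form $(T^nf_0)_{n\in\N}$}{One-sided orbits}}\label{s:N}
For $I=\N$, a single family of orthogonality relations shows both that $h$ is inner and that it divides every function in $(\ran C)^\perp$.

\begin{thm}\label{t:N}
For $T\in L(\calH)$ and $f_0\in\calH$, each of these conditions implies the other:
\begin{enumerate}
\item[{\rm (i)}] The vectors $T^nf_0$, $n\in\N$, form a frame for $\calH$.
\item[{\rm (ii)}] There is $h\in\frakI^*\cup\{0\}$ with $(T,f_0)\cong(A_h,\phi_h)$.
\end{enumerate}
When they hold, $h$ is unique up to a unimodular constant, and the frame is a Riesz basis precisely for $h=0$.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By \eqref{e:rec}, the space $K:=\ran C$ is contained in the closed subspace $K_1:=\C\oplus zK$ of $L^2_+$. If $g\in K^\perp$, then $zg\perp K_1$, and in particular $zg\in K^\perp$. By iteration,
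\begin{equation}\label{e:orth}
z^ng\perp K_1,\qquad g\in K^\perp,\ n\ge1.
\end{equation}
By Lemma \ref{l:range}, it suffices to show that $K=\calH_h$ for some $h\in\frakI^*\cup\{0\}$.

If $K=K_1$, then $K$ contains $1,z,z^2,\ldots$, so $K=L^2_+=\calH_0$. Otherwise, choose a unit vector $h\in K_1\ominus K$. Then \eqref{e:orth} gives
\begin{equation}\label{e:key}
\int_\T z^n g\,\ol h=0,\qquad g\in K^\perp,\ n\ge1.
\end{equation}
For $g=h$, these equations and their conjugates, together with $\|h\|=1$, show that $|h|^2\in L^1(\T)$ has the same Fourier coefficients as $1$. So $h$ is inner. For arbitrary $g\in K^\perp$, \eqref{e:key} now says that $g\ol h\in L^2_+$, whence $g=h\cdot g\ol h\in hL^2_+$. Since $K^\perp$ also contains all $z^nh$, $n\in\N$, we have $K^\perp=hL^2_+$, that is, $K=\calH_h$.

If $h$ were a finite Blaschke product, it would be a quotient $p/q$ of non-zero polynomials, and $z^np=hz^nq\perp K$ for all $n\in\N$. This is a linear recursion of order $\deg p$ for the Fourier coefficients of the elements of $K$. It would give $\dim\calH=\dim K\le\deg p$, a contradiction. Hence $h\in\frakI^*$.

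(ii)$\Rightarrow$(i). By Lemma \ref{l:range}, the orbit is a frame with $\ran C=\calH_h$.

This equality also gives the remaining claims. The frame is a Riesz basis if and only if $\calH_h=L^2_+$, that is, $h=0$. If $h'$ is another function as in (ii), then $hL^2_+=h'L^2_+$. So either $h=h'=0$, or both are inner and the mutually conjugate functions $h/h'$ and $h'/h$ lie in $L^2_+$, which makes them constant.
\end{proof}

\section{\texorpdfstring{Orbits of the form $(T^nf_0)_{n\in\Z}$}{Two-sided orbits}}\label{s:Z}
For $I=\Z$ the recursion \eqref{e:rec} has no constant term, and the orthogonality relations become pointwise ones.

\begin{thm}\label{t:Z}
For $T\in GL(\calH)$ and $f_0\in\calH$, each of these conditions implies the other:
\begin{enumerate}
\item[{\rm (i)}] The vectors $T^nf_0$, $n\in\Z$, form a frame for $\calH$.
\item[{\rm (ii)}] There is a Borel set $\sigma\subset\T$ of positive measure with $(T,f_0)\cong(M_\sigma,1_\sigma)$.
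\end{enumerate}
When they hold, $\sigma$ is unique, and the frame is a Riesz basis precisely for $\sigma=\T$, both up to null sets.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Put $K:=\ran C$. As $T^*$ is onto, \eqref{e:rec} gives $K=zK$, and so $z^nK=K$ for all $n\in\Z$. For $k\in K$ and $g\in K^\perp$, all Fourier coefficients of $k\ol g\in L^1(\T)$ therefore vanish. Thus
\begin{equation}\label{e:disjoint}
k\,\ol g=0\quad\text{a.e.},\qquad k\in K,\ g\in K^\perp.
\end{equation}
Write $1=k_0+g_0$ with Borel functions $k_0\in K$ and $g_0\in K^\perp$, and let $\sigma:=\{k_0\ne0\}$. Off $\sigma$ we have $g_0=1$, so \eqref{e:disjoint} with $g=g_0$ gives $K\subset L^2(\sigma)$. With $k=k_0$ it shows that every $g\in K^\perp$ vanishes a.e.\ on $\sigma$, whence $L^2(\sigma)\subset K$. Hence $K=L^2(\sigma)$, and $\sigma$ has positive measure because $K\ne\{0\}$. Lemma \ref{l:range} yields (ii).

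(ii)$\Rightarrow$(i). By Lemma \ref{l:range}, the orbit is a frame with $\ran C=L^2(\sigma)$. This space determines $\sigma$ up to a null set, and it equals $L^2$ exactly when $\T\setminus\sigma$ is null.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Determination of the invariants}\label{s:inv}
The two results of this section are not needed for Theorem \ref{t:main}. The first expresses $h$ and $\sigma$ through the frame operator $S=C^*C$. The formula for $h$ has the familiar shape of a characteristic function, cf.\ \cite[Ch.\ VI]{nfbk}.

\begin{cor}
Let $(T^nf_0)_{n\in I}$ be a frame as in Theorem {\rm\ref{t:main}}.
\begin{itemize}
\item[(a)] For $I=\N$, the frame fails to be a Riesz basis if and only if $af_0+TSx=0$ has a non-zero solution $(a,x)\in\C\times\calH$. For any solution with $|a|^2+\ip{Sx}{x}=1$ one can take
$$
h=a+\sum_{n=0}^\infty\ip{x}{T^nf_0}z^{n+1}.
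$$
\item[(b)] For $I=\Z$, we have $1_\sigma=\sum_{n\in\Z}\ip{S^{-1}f_0}{T^nf_0}z^n$.
\end{itemize}
\end{cor}
\begin{proof}
(a) The elements of $K_1$ are the functions $a+zCx$. Such a function has squared norm $|a|^2+\ip{Sx}{x}$, and by \eqref{e:rec},
$$
\ip{a+zCx}{Cf}=\ip{af_0+TSx}{f},\qquad f\in\calH.
$$
So the normalized solutions correspond to the unit vectors of $K_1\ominus K$, and the claim follows from the proof of Theorem \ref{t:N}.

(b) We have $1_\sigma=P_K1=CS^{-1}C^*1=CS^{-1}f_0$.
\end{proof}

The uniqueness arguments of \cite{chp} show more than Theorem \ref{t:main} states: $h$ and $\sigma$ depend on $T$ alone. This is the basis of \cite[Propositions 3.8 and 4.11]{chp}. It too can be obtained without minimal functions. We use Fej\'er means, as is done in \cite[Section 3]{bhkll}.

\begin{prop}
Let $T$ and $I$ be as in Section {\rm\ref{s:both}}. If $(T^nf_0)_{n\in I}$ and $(T^nf_0')_{n\in I}$ are frames for $\calH$, then their analysis operators $C$ and $C'$ have the same range. Consequently, they have the same invariant $h$ or $\sigma$, and $(T,f_0)\cong(T,f_0')$.
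\end{prop}
\begin{proof}
Put $U:=C^*$ and $U':=(C')^*$. We know that $\ker U=wL^2_I$, where $w=h$ or $w=1_{\T\setminus\sigma}$. Moreover, $U(z^ng)=T^nUg$ for $g\in L^2_I$ and $n\in I$, as one checks on monomials. Since $U$ is onto, $f_0'=U\psi$ for some $\psi\in L^2_I$. Then
$$
U'u=U(u\psi)
$$
holds for $u=z^n$, $n\in I$, and hence for linear combinations of these. By dominated convergence it holds for every bounded $u\in L^2_I$, since the Fej\'er means of $u$ are such combinations, are bounded by $\|u\|_\infty$, and tend to $u$ a.e.\ \cite[Ch.\ I]{k}. Taking $u=z^nw$ gives $U'(z^nw)=0$ for all $n\in I$, so $\ker U\subset\ker U'$. By symmetry the kernels agree, and hence $\ran C=\ran C'$. Now apply Lemma \ref{l:range}.
\end{proof}

\appendix

\section{\texorpdfstring{Invariant subspaces of $L^2(\T)$}{Invariant subspaces}}
Beurling's theorem states that every closed subspace $N\subset L^2_+$ with $zN\subset N$ equals $hL^2_+$ with $h$ inner or zero. Wiener's theorem states that every closed subspace $N\subset L^2$ with $zN=N$ equals $L^2(\tau)$ for a Borel set $\tau$. For $N$ of infinite codimension, both follow from Theorem \ref{t:main}. Indeed, put $K=N^\perp$. By Lemma \ref{l:range}, the pair $(A_K,\phi_K)$ generates a frame for $K$ with $\ran C=K$. The theorem and the same lemma then give $K=\calH_h$ or $K=L^2(\sigma)$. So the difficulty of Theorem \ref{t:main} lies in these two results, which is why we have not quoted them.

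Our argument is also shorter than the one obtained by inserting their usual proofs (cf.\ \cite{hl,s}) into \cite{chp}, \cite{cms}, or \cite{bhkll}. Those proofs first select a function $w\in N$ and determine its modulus. They then use a second orthogonality argument to show that no non-zero element of $N$ is orthogonal to all $z^nw$. In Section \ref{s:N} we select the same function, because $K_1\ominus K=N\ominus zN$ for $N=K^\perp$. However, \eqref{e:key} is stated for all $g\in N$ at once, and the second argument is replaced by the identity $g=h\cdot g\ol h$. In Section \ref{s:Z}, both inclusions between $K$ and $L^2(\sigma)$ are instances of \eqref{e:disjoint}, so neither the second argument nor an approximation by trigonometric polynomials is required.

\end{document}
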